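\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\DP}{\Delta^{\p P}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}

\begin{document}

\title{Stability of spectral partitions in all dimensions, without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
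Berkolaiko, Canzani, Cox, Kuchment and Marzuola showed that a piecewise smooth partition of a surface is critical for the spectral energy exactly when it is nodal for the partition Laplacian, and that its Morse index is then its nodal deficiency. We extend this theorem to partitions by arbitrary open sets, in arbitrary bounded domains and in every dimension. We also prove a nonlinear counterpart: if the eigenvalue is simple and Courant sharp and the partition has no cracks, then it is a strict minimizer among all partitions close to it in measure, of any topology. Simplicity cannot be omitted. Finally, we construct two isotopic local minimizers with different energies, which answers a conjecture of the same authors negatively.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

Let $M$ be a connected, relatively compact open subset of a smooth Riemannian manifold $(N,g)$ of dimension $n\ge2$. It may be a closed manifold, and nothing is assumed about $\p M$. A \emph{partition} is a family $P=\{\Omega_i\}_{i=1}^k$, $k\geq2$, of disjoint, nonempty, connected open subsets of $M$. Its energy is
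\[
\Lambda(P)=\max_i\lambda_1(\Omega_i),
\]
where $\lambda_1$ is the first Dirichlet eigenvalue. It is an \emph{equipartition} if these $k$ eigenvalues agree. We write $\psi_i\geq 0$ for the $L^2$-normalized ground state of $\Omega_i$, extended by zero, and $\p P=M\setminus\bigcup_i\Omega_i$.

The link between minimizers of $\Lambda$ and Courant-sharp eigenfunctions was established in \cite{HHOT}. For partitions with smooth interfaces, \cite{BKS,BCCM2} identified all critical points of $\Lambda$ and showed that the Morse index is the nodal deficiency. The closest result to ours is \cite[Theorem~1.5]{BCCKM}, which proves this for $n=2$ when $M$ and all the $\Omega_i$ have piecewise smooth boundary. A version for graphs is in \cite{Menzel}.

For $n\ge3$ even the nodal sets of ordinary eigenfunctions need not be piecewise smooth, and a partition produced by a variational argument comes with no regularity at all. Our aim is to remove both restrictions. We make only one normalization:
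\begin{equation}\label{normal}
\text{if $B\subset M$ is a ball and $B\setminus\Omega_i$ has zero capacity, then $B\subset\Omega_i$.}
\end{equation}
This loses nothing. Adjoining all such balls to $\Omega_i$ does not change $H^1_0(\Omega_i)$, and the operation commutes with diffeomorphisms.

Let $\fX$ be the space of smooth vector fields with compact support in $M$. For $X\in\fX$ with flow $\varphi_t$, put $\lambda_i(t)=\lambda_1(\varphi_t(\Omega_i))$ and $d\lambda_i(X)=\lambda_i'(0)$.

\begin{define}
An equipartition is \emph{critical} if no $X\in\fX$ has $d\lambda_i(X)<0$ for all $i$. By separation of convex sets, this means that $\sum c_i\,d\lambda_i=0$ for some $c_i\ge0$ with $\sum c_i=1$. The \emph{Hessian} of a critical partition is the quadratic form
\[
\Hess(X)=\sum_i c_i\lambda_i''(0)\qquad\text{on}\qquad\cT=\{X\in\fX:d\lambda_i(X)=0\text{ for all }i\}.
\]
\end{define}

We will see that the $c_i$ are positive and unique, and that $\Hess(X)$ is the second derivative of $\Lambda$ along any curve of equipartitions with velocity $X$. For partitions with corners these notions agree with those of \cite{BCCKM}, by \cite[Theorem~1.8]{BCCKM} and part (3) below.

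\begin{define}
Let $\Sigma$ be the set of points near which $\p P$ is a smooth hypersurface, and $S=\p P\setminus\Sigma$. We call $P$ \emph{almost smooth} if $S$ has zero capacity. Such a partition has \emph{no cracks} if at every point of $\Sigma$ the two sides lie in different $\Omega_i$. It is \emph{bipartite} if the $\Omega_i$ can be given two colors so that the two sides always differ in color.
\end{define}

For an almost smooth $P$, the \emph{partition Laplacian} $-\DP$ is the Laplacian with anti-continuity conditions on $\Sigma$ and Dirichlet conditions on $\p M$; see Section~\ref{sec:prelim}. Its eigenvalues are denoted $\lambda_1(\p P)\le\lambda_2(\p P)\le\cdots$. We say that $P$ is the \emph{nodal partition} of an eigenfunction $u$ if $u=\sum a_i\psi_i$ with all $a_i>0$. (The anti-continuity conditions force any such coefficients to have a common sign.) The \emph{deficiency} is
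\[
\delta(P)=n_-\big(-\DP-\Lambda(P)\big)+1-k,
\]
where $n_-$ denotes the Morse index.

\begin{theorem}\label{thm:main}
Let $P$ be an arbitrary equipartition of $M$.
\begin{enumerate}
\item $P$ is critical if and only if it is almost smooth and is the nodal partition of a locally Lipschitz eigenfunction of $-\DP$. If $P$ has no cracks, the Lipschitz condition is automatic.
\item If $P$ is critical, then $n_-(\Hess)=\delta(P)$.
\item If $P$ is critical and has no cracks, it remains critical, with the same Morse index, when $\fX$ is replaced by any vector space $\fX'\supset\fX$ of $C^2$ vector fields on $N$ whose flows preserve $M$.
\end{enumerate}
\end{theorem}

With cracks the Lipschitz condition is needed. The eigenfunction $J_{1/2}(2\pi r)\cos(\theta/2)$ on the unit disk has two nodal domains, and they do not form a critical partition.

Call $P$ a \emph{local minimizer} if, for every compact $K\subset M$, we have $\Lambda(\varphi(P))\ge\Lambda(P)$ for all diffeomorphisms $\varphi$ supported in $K$ and sufficiently $C^\infty$-close to the identity.

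\begin{cor}\label{cor:local}
Every local minimizer is an almost smooth nodal equipartition with $\Lambda(P)=\lambda_k(\p P)$. If it is bipartite, then it is the nodal partition of a Courant-sharp Dirichlet eigenfunction of $M$, and it minimizes $\Lambda$ among all $k$-partitions.
\end{cor}

In the non-bipartite case the converse does not follow from the Hessian, which is not coercive in any norm that controls the position of a junction. The minimality theorem of \cite{BCCM3} does not give it either, since its competitors must contain a cut homologous to $\p P$. The next result places no restriction on the topology of the competitors.

\begin{theorem}\label{thm:strong}
Let $P$ be a critical partition without cracks, and suppose $\Lambda(P)<\lambda_{k+1}(\p P)$. There are $\epsilon,c>0$ such that
\[
\Lambda(P')\ge\Lambda(P)+c\sum_i\|\psi_i'-\psi_i\|_{L^2}^2
\]
for every partition $P'=\{\Omega'_i\}$, with ground states $\psi_i'$, such that $\sum_i|\Omega_i'\setminus\Omega_i|<\epsilon$.
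\end{theorem}

The hypothesis says that $\delta(P)=0$ and that $\Lambda(P)$ is a simple eigenvalue. For critical partitions without cracks, only the case $\lambda_k(\p P)=\Lambda(P)=\lambda_{k+1}(\p P)$ is therefore left undecided, and there both outcomes occur. The partition of the flat disk into three equal sectors falls in this case and is a global minimizer \cite{Sundqvist}. The opposite behavior is part (1) of our last result.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item For a suitable rotationally symmetric metric on the disk, the partition into three equal sectors is critical and has $\delta(P)=0$, but is a limit in measure of partitions with smaller energy.
\item For every $L>1$ there are a smooth metric on $S^2$ and two $4$-partitions with corners $P_\pm$, related by a rotation of $S^2$, such that both satisfy the conclusion of Theorem~\ref{thm:strong} and $\Lambda(P_-)>L\Lambda(P_+)$.
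\end{enumerate}
\end{theorem}

It was conjectured in \cite[Section~1.1]{BCCKM} that local minimizers with different energies have different topology. Part (2) disproves this when topology means diffeomorphism type or isotopy class. (If it means the homology class of $\p P$, the statement is already contained in \cite[Theorem~1.4]{BCCKM}.)

\subsection{Definitions and further results}

The regularity in Theorem~\ref{thm:main} comes from a local statement. We call a function $u\in H^1_{\rm loc}$ on a connected Riemannian manifold \emph{stationary} if $u\ge0$, $u\not\equiv0$ and, as distributions,
\begin{equation}\label{stat}
\Delta u\ge0,\qquad\Delta u^2=2|\nabla u|^2,\qquad\dv\big(|\nabla u|^2g-2\,du\otimes du\big)=0.
\end{equation}

\begin{theorem}\label{thm:reg}
A stationary function $u$ on a manifold of dimension $m\ge3$ is locally Lipschitz. Outside a closed set of zero capacity, each zero of $u$ has a neighborhood in which $u=|h|$, with $h$ harmonic and $\nabla h\ne0$.
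\end{theorem}

Much of this is known in related settings. For Lipschitz solutions, smoothness of the zero set outside a set of codimension two is due to Tavares and Terracini \cite{TT}, following Caffarelli and Lin \cite{CL}, and our blow-up analysis follows their scheme. Alper \cite{Alper} proved that the singular set of an optimal partition has locally finite codimension-two measure. In Euclidean space, H\"older continuity is a case of a recent theorem on stationary multivalued maps \cite{Dir}, applied to $\{u,-u\}$, and the passage from H\"older to Lipschitz continuity is treated in \cite{Restrepo}. We claim no priority for those statements.

We need the Riemannian case with no a priori continuity, so we give a full proof. Continuity is deduced from Serre's determinant inequality \cite{Serre}, applied after a projection; projections are used in a similar way in \cite{DP}. For the singular set we use the principle that the drop in frequency controls flatness \cite{DMSV}, but replace the Reifenberg-type covering argument by a short entropy computation.

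The index formula is proved directly on the form domain of $-\DP$, without the Dirichlet-to-Neumann map of \cite{BCHS,BCCM2,BCCKM}. As in \cite{BCCKM}, it matters that deformations may be taken to vanish near $S$. Theorem~\ref{thm:strong} and part (3) of Theorem~\ref{thm:main} rest on an exact identity, Lemma~\ref{lem:identity}. It is built from the signed combinations of densities used in \cite{CTV}, and it shows that a violation of anti-continuity costs energy at first order.

\subsection*{Outline of paper and notation}
Section~\ref{sec:prelim} constructs $-\DP$. Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}, and Theorem~\ref{thm:main} in Sections~\ref{sec:crit} and~\ref{sec:index}. Section~\ref{sec:LG} treats local minima and Section~\ref{sec:ex} contains the examples.

Capacity always means $H^1$ capacity. We use its standard properties, and the differentiability of simple eigenvalues and their eigenfunctions under deformation, as presented in \cite{HP}. We write $\lambda=\Lambda(P)$ and
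\[
Q(w,w')=\int\big(\langle\nabla w,\nabla w'\rangle-\lambda ww'\big),\qquad Q(w)=Q(w,w).
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{The partition Laplacian}

Let $P$ be almost smooth and $\Omega=\bigcup\Omega_i$. Then $\Omega$ has full measure, $M\setminus S$ is connected, and $H^1_0(M\setminus S)=H^1_0(M)$. For $w\in H^1(\Omega)$ let $w_\pm$ be the two traces on $\Sigma$. Extending the definition in \cite{BCHS}, we set
\[
\cH=\{w\in H^1(\Omega): w_++w_-=0\text{ on }\Sigma,\ |w|\in H^1_0(M)\}.
\]
Near a point of $\Sigma$, an element of $\cH$ becomes an $H^1$ function when its sign is changed on one side. It is thus a section of a flat line bundle over $M\setminus S$. Let $\cH_c$ be the space of smooth sections with compact support in $M\setminus S$.

\begin{lemma}\label{lem:H}
$\cH$ is the closure of $\cH_c$ in $H^1(\Omega)$. Any sequence $w_j$ bounded in $H^1(\Omega)$, with $|w_j|\in H^1_0(M)$, is precompact in $L^2(M)$.
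\end{lemma}

\begin{proof}
The closure lies in $\cH$ by continuity of the traces and of $w\mapsto|w|$. Given $w\in\cH$, take $0\le\phi_j\in C_c^\infty(M\setminus S)$ converging to $|w|$ in $H^1$, and let $w_j=\max(-\phi_j,\min(w,\phi_j))$. These are compactly supported sections, and $|w-w_j|=(|w|-\phi_j)^+\to0$ in $H^1$. Hence $w_j\to w$ in $H^1(\Omega)$, and we mollify. For the second claim, Rellich's theorem gives precompactness on compact subsets of $\Omega$. No mass is lost, because $|w_j|$ is precompact in $L^2(M)$.
\end{proof}

We let $-\DP$ be the operator of the form $\int_\Omega|\nabla w|^2$ on $\cH$. It has compact resolvent.

Suppose $P$ is an equipartition and $u=\sum u_i$, where $u_i=a_i\psi_i$ and $a_i>0$. Testing against $\cH_c$ shows that $u$ is an eigenfunction if and only if $|\nabla u|$ has the same limit $\rho$ on both sides of $\Sigma$. In that case $u$ is a smooth section over $M\setminus S$, and $\rho>0$ by Hopf's lemma. Put
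\[
V=\operatorname{span}\{u_1,\dots,u_k\},\qquad V^\perp=\{w\in\cH:Q(w,v)=0\text{ for all }v\in V\}.
\]

\begin{lemma}\label{lem:linalg}
If $u$ is an eigenfunction, then $n_-(Q|_{V^\perp})=\delta(P)$.
\end{lemma}

\begin{proof}
The form $Q$ vanishes on $V\times V$. If $\sum s_iu_i\in\ker Q$, then $s_i=s_j$ whenever $\Omega_i$ and $\Omega_j$ meet along $\Sigma$. Since $M\setminus S$ is connected, $V\cap\ker Q=\R u$. Write $V=\R u\oplus V_0$, and choose a space $V_1\subset\cH$ of dimension $k-1$ that $Q$ pairs nondegenerately with $V_0$. Then $Q$ has signature $(k-1,k-1)$ on $V_0\oplus V_1$. If $W$ is the $Q$-orthogonal complement of this space, then $V^\perp=V_0\oplus W$, and $n_-(Q|_{V^\perp})=n_-(Q|_W)=n_-(Q)-(k-1)$.
\end{proof}

\subsection{Variational formulas}

For arbitrary open $\Omega_i$, the map $t\mapsto\psi_{i,t}\circ\varphi_t$ is differentiable in $H^1_0(\Omega_i)$, where $\psi_{i,t}$ is the ground state of $\varphi_t(\Omega_i)$. Hence $\psi_{i,t}$ is differentiable in $L^2(M)$. Its derivative $\dot\psi_i$ at $t=0$ is linear in $X$ and vanishes almost everywhere outside $\Omega_i$. If $\lambda_1(\Omega_i)=\lambda$, then
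\begin{equation}\label{first}
d\lambda_i(X)=\int\langle T(\psi_i),\nabla X\rangle,\qquad T(\psi)=(|\nabla\psi|^2-\lambda\psi^2)g-2\,d\psi\otimes d\psi;
\end{equation}
see \cite[Proposition~4.3]{BCCKM}. These facts also hold for $X\in\fX'$.

At a critical partition, $\Hess(X)$ can be computed from any smooth compactly supported family of diffeomorphisms with velocity $X$. Indeed, the accelerations contribute through $\sum c_i\,d\lambda_i=0$.

\section{Regularity of stationary functions}\label{sec:reg}

Throughout this section $u$ is stationary and $m\geq3$. We take the subharmonic representative of $u$, which is locally bounded and quasi-continuous. The measure $\mu=\Delta u$ lies in $H^{-1}_{\rm loc}$, so it gives no mass to sets of zero capacity. The second identity in \eqref{stat} says that $u=0$ $\mu$-almost everywhere. All constants are uniform for centers in a compact set and small radii.

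\subsection{The frequency}

For geodesic balls $B_r=B_r(x)$ define Almgren's quantities
\[
H(x,r)=r^{1-m}\int_{\p B_r}u^2,\qquad D(x,r)=r^{2-m}\int_{B_r}|\nabla u|^2,\qquad I=D/H.
\]
Test the last two identities in \eqref{stat} with radial functions and radial vector fields. For almost every $r$ this gives $D=r^{2-m}\int_{\p B_r}uu_r$ and
\[
rH'=2D+O(r^2)H,\qquad rD'=2r^{3-m}\int_{\p B_r}u_r^2+O(r^2)D.
\]
So, for $C$ large, $\tilde I=e^{Cr^2}I$ satisfies
\begin{equation}\label{Almgren}
r\tilde I'\ge\frac{2r^{1-m}}{H}\int_{\p B_r}(ru_r-Iu)^2,\qquad r(\log H)'=2I+O(r^2)
\end{equation}
wherever $H>0$. It follows that $H$ cannot reach zero as $r$ decreases. Since $H(x,r)=0$ forces $u=0$ on $B_r$, the set of points near which $u$ vanishes is open and closed, hence empty. Thus $H>0$, the frequency is locally bounded, $H$ is doubling, and $I(x):=I(x,0+)$ is upper semicontinuous. In $\R^m$ there are no error terms, and $I(x,\cdot)\equiv\alpha$ means that $u$ is homogeneous of degree $\alpha$ about $x$.

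\subsection{Continuity}

We use the following case of Serre's inequality \cite[Theorem~2.3]{Serre}. If $d\geq2$ and $A$ is a smooth, compactly supported field of positive semidefinite symmetric matrices on $\R^d$, then
\begin{equation}\label{Serre}
\int(\det A)^{1/(d-1)}\le C_d\|\dv A\|_{L^1}^{d/(d-1)}.
\end{equation}

\begin{lemma}\label{lem:balls}
Let $K$ be a compact subset of a small coordinate ball. If $B_1,\dots,B_J$ are coordinate balls with centers in $K$, the same small radius $r$, and overlap bounded by a dimensional constant, then
\[
\sum_j\mu(B_j)^2\le Cr^{m-1}J^{1/(m-1)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a positive tensor.} Let $\sigma=\chi\mu$, where $\chi$ is a cutoff equal to $1$ near the closure of a neighborhood $U$ of $K$. Since $\sigma\in H^{-1}$, we have $\iint|x-y|^{2-m}d\sigma\,d\sigma<\infty$. Let $G$ be the Dirichlet Green function of the coordinate ball. Then $u=h-G\sigma$ with $h$ harmonic near $\overline U$. On compact subsets the $g$-gradient of $G$ satisfies
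\[
\nabla_xG(x,y)=-c_m\frac{x-y}{d_g(x,y)^m}+O(|x-y|^{2-m}).
\]

Let $\sigma_\epsilon$ be a radial mollification of $\sigma$, and $f=h-G\sigma_\epsilon$. Then $f\to u$ in $H^1(U)$, and for $X\in C_c^\infty(U)$,
\[
\int\big\langle|\nabla f|^2g-2\,df\otimes df,\nabla X\big\rangle=2\int Xf\,d\sigma_\epsilon .
\]
The left side tends to zero by \eqref{stat}. On the right we insert the expansion of $\nabla_xG$, symmetrize in $x$ and $y$, and let $Y$ be the covector dual to $X$. The result is
\begin{equation}\label{strings}
\left|\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{d_g(x,y)^m}\,d\sigma\,d\sigma\right|\le C\|Y\|_\infty,\qquad Y\in C_c^\infty(U;\R^m).
\end{equation}
The limit $\epsilon\to0$ is justified by dominated convergence. The kernel is continuous off the diagonal and is $O(|x-y|^{2-m})$, and radial mollification does not increase $|x|^{2-m}$.

Define a finite positive semidefinite matrix measure $A$ by
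\[
\int F:dA=\iint\!\int_0^1\frac{(x-y)^{\mathsf T}F(y+s(x-y))(x-y)}{d_g(x,y)^m}\,ds\,d\sigma\,d\sigma.
\]
The integral in \eqref{strings} equals $\int DY:dA$. Hence $\dv(\zeta A)$ is a finite measure on $\R^m$ for a cutoff $\zeta\in C_c^\infty(U)$ equal to $1$ near $K$.

\emph{Step 2: nondegeneracy.} Let $B=B_j$, $\tau=\mu|_B$, and let $\Pi$ be an orthogonal projection of rank two. The Fourier transform of $|\Pi x|^2|x|^{-m}$ is a positive multiple of $|\xi-\Pi\xi|^2|\xi|^{-4}$. Using the convexity of $B$, and mollifying $\tau$ as above, we get
\[
\tr(\Pi A(B))\ge c\iint\frac{|\Pi(x-y)|^2}{|x-y|^m}\,d\tau\,d\tau=c'\int\frac{|\xi-\Pi\xi|^2}{|\xi|^4}|\hat\tau|^2\,d\xi\ge c''r^{2-m}\mu(B)^2.
\]
The last step uses $|\hat\tau|\ge\mu(B)\cos1$ for $|\xi|\le1/r$. Thus all eigenvalues of $A(B)$ except possibly one are at least $cr^{2-m}\mu(B)^2$. With $d=m-1$, some principal $d\times d$ block $A'$ therefore satisfies
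\[
(\det A'(B))^{1/d}\ge cr^{2-m}\mu(B)^2.
\]
After splitting the balls into $m$ families, we may assume that it is the same block for every $j$.

\emph{Step 3: projection.} Let $\pi:\R^m\to\R^d$ be the corresponding coordinate projection. The divergence of $\pi_\#(\zeta A')$ is a finite measure, as one sees by testing with fields $Y\circ\pi$. Let $\tilde A$ be the convolution of $\pi_\#(\zeta A')$ with $r^{-d}\eta(\cdot/r)$, where $0\le\eta\in C_c^\infty$ and $\eta\ge1$ on the ball of radius $2$. Then $\|\dv\tilde A\|_{L^1}\le C$ and $\tilde A\ge cr^{-d}\sum_j1_{\pi B_j}A'(B_j)$. The function $\det^{1/d}$ is monotone and superadditive on positive semidefinite matrices. So, with $E=\bigcup\pi B_j$, H\"older's inequality and \eqref{Serre} give
\[
r^{2-m}\sum_j\mu(B_j)^2\le C\int_E(\det\tilde A)^{1/d}\le C|E|^{1/d}\le CrJ^{1/d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holder}
Let $0<\gamma<1/m$. Then $u$ is continuous, $Z:=\{u=0\}$ equals $\supp\mu$, and $I(x)\ge\gamma$ on $Z$.
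\end{lemma}

\begin{proof}
Let $E_r=\{x\in K:\mu(B_r(x))>r^{m-2+\gamma}\}$. Take a maximal disjoint family of balls $B_r(x_j)$ with $x_j\in E_r$. It has at most $Cr^{-(m-2+\gamma)}$ members, and the doubled balls cover $E_r$. Lemma~\ref{lem:balls} gives
\[
r^{m-2+\gamma}\mu(E_r)\le\sum_j\mu(B_{2r}(x_j))^2\le Cr^{m-1-\frac{m-2+\gamma}{m-1}},
\]
that is, $\mu(E_r)\le Cr^{(1-m\gamma)/(m-1)}$. By the Borel--Cantelli lemma along dyadic radii, $\mu$-almost every $x$ satisfies $\mu(B_r(x))\le C_xr^{m-2+\gamma}$ and $u(x)=0$. For such $x$ and $|z-x|<r$, the formula $u=h-G\sigma$ gives
\[
u(z)\le Cr+C\int_{|y-x|<2r}|x-y|^{2-m}d\sigma+Cr\int_{|y-x|\ge2r}|x-y|^{1-m}d\sigma\le C'_xr^\gamma.
\]
Hence $I(x)\ge\gamma$ by \eqref{Almgren}. Upper semicontinuity extends this to all $x\in\supp\mu$. Then \eqref{Almgren} and subharmonicity give
\begin{equation}\label{decay}
\sup_{B_s(x)}u\le C(s/r)^\gamma H(x,r)^{1/2},\qquad x\in\supp\mu,\quad s\le r/2.
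\end{equation}
Off $\supp\mu$ the function $u$ is harmonic, and it is positive there because it vanishes on no open set.
\end{proof}

\subsection{Blow-ups}

Let $x_j\in Z$, $x_j\to x$ and $r_j\to0$. In a chart, put $u_j(z)=H(x_j,r_j)^{-1/2}u(x_j+r_jz)$. Doubling, \eqref{decay} and interior gradient estimates show that $u_j$ is locally bounded in $H^1\cap C^\gamma$. A subsequence converges locally uniformly to some $v\not\equiv0$ with $v(0)=0$. The limit is subharmonic, and is harmonic where it is positive, and the convergence is $C^1$ there. Testing with $(v-\epsilon)^+\phi$ gives $\Delta v^2=2|\nabla v|^2$. Since $u_j^2\to v^2$, the convergence is strong in $H^1_{\rm loc}$.

Thus $v$ is stationary for the constant metric $g(x)$, and its frequency at the origin is $R\mapsto\lim I(x_j,Rr_j)$. If $u_j>0$ on a ball for all $j$, then $v$ is harmonic on that ball, so the zero sets also converge. We call $v$ a \emph{blow-up}, and write $\Inv v$ for the space of directions in which it is invariant.

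\begin{lemma}\label{lem:homog}
Let $v$ be stationary on $\R^m$ and homogeneous of degree $\alpha>0$. If $\alpha\le1$ or $\dim\Inv v=m-1$, then $v=c|z\cdot e|$ for a unit vector $e$, and so $\alpha=1$.
\end{lemma}

\begin{proof}
If $\dim\Inv v=m-1$, then $v=a(z\cdot e)^++b(z\cdot e)^-$, and the last identity in \eqref{stat} gives $a=b$. For $\alpha\le1$ we argue by downward induction on $\dim\Inv v$. If this dimension is at most $m-2$, then $\Inv v$ has zero capacity, so there is $y\in\supp\Delta v\setminus\Inv v$. The frequency of $v$ at $y$ tends to $\alpha$ at large radii. A blow-up at $y$ is therefore homogeneous of degree $I(y)\in[\gamma,\alpha]$, and it is invariant along $\Inv v+\R y$. By induction $I(y)=1$, so $\alpha=1$ and the frequency at $y$ is constant. Then $v$ is homogeneous of degree one about both $0$ and $y$, which gives $y\in\Inv v$, a contradiction.
\end{proof}

Consequently $I\ge1$ on $Z$. So \eqref{decay} holds with exponent $1$, and gradient estimates off $Z$ show that $u$ is locally Lipschitz.

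\subsection{The singular set}

\begin{lemma}\label{lem:cap}
The set $Z_*=\{x\in Z:I(x)>1\}$ has zero capacity.
\end{lemma}

\begin{proof}
If not, some compact $K\subset Z_*$ carries a probability measure $\nu$ of finite energy. By Lusin's theorem we may assume that $I$ is continuous on $K$. We work with coordinate balls in a chart where $g$ is nearly Euclidean, and assume $\operatorname{diam}K\le s_0/2$ for a small $s_0$. Write $\p u$ for the vector of coordinate derivatives.

\emph{Step 1: two nondegenerate directions.} For $x_0\in K$ consider the quadratic form
\[
q_{x_0,r}(e)=\inf_{a\in\R}\frac{\int_{B_r(x_0)}(r\,e\cdot\p u-au)^2}{\int_{B_r(x_0)}u^2}.
\]
For small $r$ its second largest eigenvalue is bounded below, uniformly in $x_0$ and $r$. Otherwise we obtain a blow-up $v$, along $x_j\to x$ in $K$, whose form has rank at most one. By continuity of $I$ on $K$ and monotonicity, $v$ is homogeneous of degree $I(x)>1$. For $e$ in the kernel we have $e\cdot\p v=av$, and homogeneity forces $e\cdot\p v=0$. So $\dim\Inv v=m-1$, contrary to Lemma~\ref{lem:homog}.

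\emph{Step 2: summable errors.} For $y\in K$ let
\[
W(y,s)=\inf_{a\in\R}\frac{\int_{B_s(y)}((z-y)\cdot\p u-au)^2\,dz}{\int_{B_s(y)}u^2}.
\]
Take $a=I(y,2s)$. The field $(z-y)\cdot\p$ differs from the geodesic radial field by $O(|z-y|^2)$, and $(I(y,\tau)-a)^2\le C(\tilde I(y,2s)-\tilde I(y,\tau))+Cs^2$ for $\tau\le2s$. So \eqref{Almgren} and doubling give
\[
W(y,s)\le Cs^2+C\int_0^{2s}(\tau/s)^m\,\tilde I'(y,\tau)\,d\tau.
\]
In particular $W\le C$ and $\int_0^{s_0}W(y,s)\,ds/s\le C$.

\emph{Step 3: flatness of $\nu$.} Let $p_t$ be the Euclidean heat kernel and $\nu_t=p_t*\nu$. Let $\mathsf C(x,t)$ be $1/(2t)$ times the covariance matrix of the probability measure $d\pi_{x,t}(y)=p_t(x-y)\,d\nu(y)/\nu_t(x)$. Let $\beta(x,t)$ be the sum of its two smallest eigenvalues, and $b(t)=\int\beta\,\nu_t\,dx$. We claim that, for small $t_0$,
\begin{equation}\label{bsum}
\int_0^{t_0}b(t)\,\frac{dt}t<\infty.
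\end{equation}

Put $r=\sqrt t$, and let $x_0$ be a point of $K$ nearest to $x$. For $y\in K$ put $\xi=(x-y)/r$ and $s=\min(r(1+2|\xi|),s_0)$, so that $B_r(x_0)\subset B_s(y)$. By doubling, $\int_{B_s(y)}u^2\le C(1+|\xi|)^C\int_{B_r(x_0)}u^2$. Now use Step 1 and the identity $y-y'=(z-y')-(z-y)$:
\[
\beta(x,t)\le C\iint q_{x_0,r}\Big(\frac{y-y'}r\Big)d\pi_{x,t}(y)\,d\pi_{x,t}(y')\le C\int(1+|\xi|)^CW(y,s)\,d\pi_{x,t}(y).
\]
Multiply by $\nu_t(x)$, integrate in $x$ and $dt/t$, and change variables from $x$ to $\xi$. By Step 2 the integral in \eqref{bsum} is at most
\[
C\int p_1(\xi)(1+|\xi|)^C\big(1+\log(1+2|\xi|)\big)\,d\xi<\infty.
\]

\emph{Step 4: entropy.} Let $\mathcal E(t)=\int\nu_t\log\nu_t$. We have $-2t\nabla^2\log\nu_t=\mathrm{Id}-\mathsf C$ by direct differentiation. The classical formula $\mathcal E''=2\int|\nabla^2\log\nu_t|^2\nu_t$ (see \cite{Villani}) and the bound $|\mathrm{Id}-\mathsf C|^2\ge2-2\beta$ give
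\[
(\mathcal E+\log t)''\ge-b(t)/t^2.
\]
By Taylor's formula at $t_0$ and \eqref{bsum}, $\mathcal E+\log t$ is bounded below on $(0,t_0)$. Jensen's inequality yields $\int\nu_t^2\ge e^{\mathcal E(t)}\ge c/t$. Hence $\int_0^{t_0}\|\nu_t\|_{L^2}^2\,dt=\infty$, which is impossible for a measure of finite energy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

It remains to show that near any $x_0\in Z$ with $I(x_0)=1$ we have $u=|h|$ as stated. This will also show that $Z_*$ is closed.

Every blow-up along $x_j\to x_0$ has frequency identically $1$, by monotonicity and the bound $I\geq1$ on $Z$. It therefore has the form $c|z\cdot e|$. Let $d(y)=\dist(y,Z)$ in a chart, and
\[
\mathcal R=\{(y,r):|y-x_0|<r_1,\ d(y)\le r\le r_1,\ r>0\}.
\]
If $r_1$ is small, the matrix $\int_{B_r(y)}\p u\otimes\p u$ has a simple largest eigenvalue for all $(y,r)\in\mathcal R$. To see this, argue by contradiction and blow up at scale $r$ about a point of $Z$ nearest to $y$. Since $\mathcal R$ is contractible, there is a continuous unit eigenvector $e(y,r)$. The same blow-up argument shows that $e(y,d(y))\cdot\p u(y)\ne0$ for $y\notin Z$.

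Let $h$ be $u$ times the sign of this quantity. The sign is locally constant off $Z$, so $h$ is continuous and $h^\pm$ are subharmonic. The measures $\mu_\pm=\Delta h^\pm$ have sum $\mu$.

By Lemma~\ref{lem:cap}, $\mu$-almost every $x$ has $I(x)=1$. Consider a blow-up $c|z\cdot e|$ at such a point near $x_0$. In the rescaled variables, the set of pairs $(z,s)$ with $|z|\le R$ and $\max(d(z),\epsilon)\le s\le R$ is connected, and on it the eigenlines converge uniformly to $\R e$. Along a subsequence the eigenvectors therefore converge to a single one of $\pm e$, so the rescalings of $h$ converge to $\pm c\,z\cdot e$. It follows that $\mu_+(B_r(x))/\mu(B_r(x))\to\frac12$.

By the Besicovitch differentiation theorem $\mu_+=\mu_-$, so $h$ is harmonic. Finally, $I(x_0)=1$ gives $\nabla h(x_0)\ne0$. \qed

\section{Critical partitions}\label{sec:crit}

\subsection{Critical partitions are nodal}

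\begin{prop}\label{prop:crit}
Let $P$ be any partition. Suppose $\sum c_i\,d\lambda_i=0$, where $c_i\ge0$, $\sum c_i=1$, and $c_i=0$ unless $\lambda_1(\Omega_i)=\lambda$. Then all $c_i$ are positive, $P$ is almost smooth, and $u=\sum\sqrt{c_i}\,\psi_i$ is a locally Lipschitz eigenfunction of $-\DP$. Every linear relation among the $d\lambda_i$ is a multiple of $c$.
\end{prop}

\begin{proof}
Test the equation for $\psi_i$ with $\phi\min(\psi_i/\epsilon,1)$ and with $\phi\psi_i$, and use \eqref{first}. This gives, on $M$,
\[
\Delta u+\lambda u\ge0,\qquad\Delta u^2=2|\nabla u|^2-2\lambda u^2,\qquad\dv T(u)=0.
\]
A direct computation now shows that $e^{\sqrt\lambda\,y}u(x)$ is stationary on $M\times\R$. We apply Theorem~\ref{thm:reg} to it. Its singular set is a product $S'\times\R$, and $S'$ has zero capacity by slicing. So $u$ is locally Lipschitz, and near each zero outside $S'$ it equals $|h|$, with $\Delta h+\lambda h=0$ and $\nabla h\ne0$.

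Let $B$ be a ball on which $u$ is bounded below by a positive constant. The functions $\sqrt{c_i}\,\psi_i/u$ are in $H^1(B)$ and take only the values $0$ and $1$, so they are constant. Thus some $\psi_i$ with $c_i>0$ is positive quasi-everywhere on $B$, and $B\subset\Omega_i$ by \eqref{normal}. Hence $\{u>0\}=\bigcup_{c_i>0}\Omega_i$. This set is dense, so all $c_i>0$, $\p P=\{u=0\}$, and $S\subset S'$. The two limits of $|\nabla u|$ agree on $\Sigma\setminus S'$, and by continuity on all of $\Sigma$. So $u$ is an eigenfunction.

If $b$ were a relation not parallel to $c$, then some $c+sb$ would be nonnegative and nonzero with a vanishing entry. This contradicts what we have just proved.
\end{proof}

In particular, at a critical partition $(d\lambda_1,\dots,d\lambda_k)$ has range $c^\perp$, which is transversal to the diagonal of $\R^k$. By the implicit function theorem, each $X\in\cT$ is tangent to a curve of equipartitions, and $\Hess(X)$ is the second derivative of $\Lambda$ along it.

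\subsection{An energy identity}

In this subsection $P$ is almost smooth, has no cracks, and is the nodal partition of an eigenfunction $u=\sum u_i$. A tuple $v=(v_1,\dots,v_k)$ in $H^1_0(M)$ is \emph{segregated} if $v_i\ge0$ and $v_iv_j=0$ for $i\ne j$. For such a tuple define
\[
\hat v_i=v_i-\sum_{j\ne i}v_j,\qquad w[v]=\hat v_i-u_i\quad\text{on }\Omega_i.
\]

\begin{lemma}\label{lem:identity}
The function $w=w[v]\in H^1(\Omega)$ satisfies $|w|=\sum_i|v_i-u_i|$ and
\begin{equation}\label{identity}
\sum_iQ(v_i)=Q(w)+2\int_\Sigma\rho\,|w_++w_-|.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is checked pointwise. Green's formula gives $Q(u_i,\phi)=-\int_{\Sigma\cap\p\Omega_i}\rho\phi$ for $\phi\in C_c^\infty(M\setminus S)$. By density and the positivity of $\rho$, this extends to $\phi\in H^1_0(M)$. We also have $\hat v_i^2=\sum_jv_j^2$, $|\nabla\hat v_i|^2=\sum_j|\nabla v_j|^2$ and $Q(u_i)=0$. Expanding $Q(w)$ on each $\Omega_i$, we find
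\[
Q(w)=\sum_jQ(v_j)+2\sum_i\int_{\Sigma\cap\p\Omega_i}\rho\,\hat v_i.
\]
On the interface between $\Omega_i$ and $\Omega_j$ we have $w_++w_-=\hat v_i+\hat v_j=-2\sum_{l\ne i,j}v_l\le0$, and \eqref{identity} follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $t_j\downarrow0$, and let $v^j$ be segregated tuples with $\|v_i^j-u_i\|_{L^2}\le Ct_j$ and $\sum_iQ(v_i^j)\le Ct_j^2$. Along a subsequence there is $w\in\cH$ such that
\[
\frac{v_i^j-u_i}{t_j}\to w1_{\Omega_i}\ \text{ in }L^2(M),\qquad Q(w)\le\liminf_j t_j^{-2}\sum_iQ(v_i^j).
\]
\end{lemma}

\begin{proof}
Let $w_j=w[v^j]/t_j$. It is bounded in $L^2$, and so by \eqref{identity} it is bounded in $H^1(\Omega)$ and satisfies
\[
\int_\Sigma\rho\,|(w_j)_++(w_j)_-|\le Ct_j.
\]
By Lemma~\ref{lem:H} a subsequence converges weakly in $H^1(\Omega)$, strongly in $L^2$, and almost everywhere. Since $\rho>0$, the limit $w$ lies in $\cH$. The inequality follows from \eqref{identity} and lower semicontinuity.

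At almost every point of $\Omega_i$ we have $\hat v_i^j\to u_i>0$. For large $j$, therefore, $v_i^j-u_i=t_jw_j$ and $v_l^j=0$ for $l\neq i$ at that point. Since $|v_l^j-u_l|\le t_j|w_j|$ for every $l$, the convergence in $L^2$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

Necessity is Proposition~\ref{prop:crit}. Conversely, let $u=\sum a_i\psi_i$ be a locally Lipschitz eigenfunction. The tensor $T(u)=\sum a_i^2T(\psi_i)$ is locally bounded. It is divergence free on $M\setminus S$, where $u$ is locally a smooth solution up to sign. Cutoffs around $S$ with small $H^1$ norm show that it is divergence free on $M$. By \eqref{first}, $P$ is critical.

If $P$ has no cracks, we need no Lipschitz assumption. For $X\in\fX'$, apply \eqref{identity} to $v_i=a_i\psi_{i,t}$:
\[
\sum_ia_i^2(\lambda_i(t)-\lambda)\ge-\lambda\|w[v]\|_{L^2}^2\ge-Ct^2.
\]
Hence $\sum a_i^2d\lambda_i(X)=0$. So $P$ is critical, also with respect to $\fX'$, and $u$ is locally Lipschitz by Proposition~\ref{prop:crit}. \qed

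\section{Comparing indices}\label{sec:index}

Let $P$ be critical, $a_i=\sqrt{c_i}$, $u_i=a_i\psi_i$ and $u=\sum u_i$. Let $\cT_0$ consist of the fields in $\cT$ supported in $M\setminus S$. The flow of a field with compact support in $M\setminus S$ acts on sections by parallel transport. We denote this action by $\varphi_{t*}$. It preserves $\cH$ and satisfies $|\varphi_{t*}w|=|w|\circ\varphi_{-t}$.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
There is a linear map $w\mapsto X$ from $\cH_c\cap V^\perp$ to $\cT_0$ such that $\Hess(X)\le2Q(w)$.
\end{lemma}

\begin{proof}
Regard $u$ as a smooth section over $M\setminus S$, where $u^2+|\nabla u|^2>0$. Set
\[
X=-\frac{w\nabla u}{u^2+|\nabla u|^2},\qquad f=\frac{wu}{u^2+|\nabla u|^2}.
\]
A product of two sections is a function, so $X$ is a smooth vector field and $f$ a smooth function. Both have compact support in $M\setminus S$, and $w=fu-Xu$.

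Let $v_{i,t}=\varphi_{t*}((1+tf)u_i)$ and $v_t=\sum_iv_{i,t}$. Then $v_t-u$ is supported in a fixed compact subset of $M\setminus S$, and equals $tw+O(t^2)$ in $C^1$. Since $|v_{i,t}|\in H^1_0(\varphi_t(\Omega_i))$,
\begin{equation}\label{test}
(\lambda_i(t)-\lambda)\|v_{i,t}\|_{L^2}^2\le Q(v_{i,t}).
\end{equation}
The $v_{i,t}$ live on disjoint sets and $u\in\ker Q$, so
\[
Q(v_{i,t})=Q(v_{i,t},v_t-u)=tQ(u_i,w)+o(t)=o(t).
\]
Using both signs of $t$ in \eqref{test}, we get $d\lambda_i(X)=0$. Summing \eqref{test} over $i$ now gives
\[
\tfrac12t^2\Hess(X)+o(t^2)\le Q(v_t)=Q(v_t-u)=t^2Q(w)+o(t^2).\qedhere
\]
\end{proof}

Since $V^\perp$ is closed and has finite codimension, $\cH_c\cap V^\perp$ is dense in it. Lemmas~\ref{lem:linalg} and~\ref{lem:lower} therefore give $n_-(\Hess)\ge\delta(P)$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Suppose either that $X\in\cT_0$, or that $P$ has no cracks, $X\in\fX'$ and all $d\lambda_i(X)=0$. Then $w_X=\sum a_i\dot\psi_i$ belongs to $V^\perp$, and $2Q(w_X)\le\Hess(X)$.
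\end{lemma}

\begin{proof}
Fix $s\in\R^k$ and let $v_i=a_i(1+s_it)\psi_{i,t}$. Because $\lambda_i'(0)=0$,
\begin{equation}\label{expand}
\sum_iQ(v_i)=\sum_ic_i(1+s_it)^2(\lambda_i(t)-\lambda)=\tfrac12t^2\Hess(X)+o(t^2).
\end{equation}
We claim that $w_X\in\cH$ and
\begin{equation}\label{alls}
Q\Big(w_X+\sum s_iu_i\Big)\le\tfrac12\Hess(X).
\end{equation}
Without cracks this is Lemma~\ref{lem:limit}.

If $X\in\cT_0$, consider instead the section $v=\sum_i\varphi_{t*}(v_i\circ\varphi_t)\in\cH$. We have $Q(v-u)=Q(v)=\sum Q(v_i)$, and $(v-u)/t\to w_X+\sum s_iu_i$ in $L^2$. By \eqref{expand} this quotient is bounded in $\cH$, and \eqref{alls} follows by lower semicontinuity.

The left side of \eqref{alls} is affine in $s$ and bounded above, so it is constant. Hence $w_X\in V^\perp$.
\end{proof}

The map $X\mapsto w_X$ is linear. It sends a subspace on which $\Hess$ is negative definite injectively to one on which $Q|_{V^\perp}$ is negative definite. This proves part (3) of Theorem~\ref{thm:main}, and it proves part (2) when there are no cracks. In general it gives $n_-(\Hess|_{\cT_0})\le\delta(P)$, so part (2) is completed by the following lemma.

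\begin{lemma}
$n_-(\Hess)=n_-(\Hess|_{\cT_0})$.
\end{lemma}

\begin{proof}
Compute $\Hess(X)$ with the family $x\mapsto\exp_x(tX(x))$. The first and second $t$-derivatives of the pulled-back metric $g_t$ are, respectively, linear and quadratic in $(X,\nabla X)$. Let $Q_t$ be the form $Q$ for the metric $g_t$, and let $\ell_i=\dot Q(\psi_i,\cdot)\in H^{-1}(\Omega_i)$. For $X\in\cT$, second-order perturbation theory gives
\[
\lambda_i''(0)=\ddot Q(\psi_i)-2\langle R_i\ell_i,\ell_i\rangle,
\]
where $R_i:H^{-1}(\Omega_i)\to H^1_0(\Omega_i)$ is the reduced resolvent at $\lambda$. Since $\psi_i$ is locally Lipschitz, $|\Hess(X)|\le C_K\|X\|_{H^1}^2$ for $X\in\cT$ supported in a compact set $K$.

Given $X\in\cT$, choose smooth $\eta_j$ that vanish near $S\cap\supp X$ and converge to $1$ in $H^1$. Then $\eta_jX\to X$ in $H^1$ and $d\lambda_i(\eta_jX)\to0$. Subtracting small elements of a fixed finite-dimensional space of fields supported in $M\setminus S$, we obtain elements of $\cT_0$ that converge to $X$ in $H^1$ with supports in a fixed compact set. Approximating a basis in this way preserves negative definiteness.
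\end{proof}

\section{Local and global minima}\label{sec:LG}

\subsection{Proof of Corollary~\ref{cor:local}}

At a local minimizer, no $X$ has $d\lambda_i(X)<0$ for all those $i$ with $\lambda_1(\Omega_i)=\Lambda(P)$. So Proposition~\ref{prop:crit} applies, and $P$ is a critical equipartition.

Suppose $\Hess(X)<0$ for some $X\in\cT$. The vector with entries $\Hess(X)-\lambda_i''(0)$ lies in $c^\perp$, so it equals $(2\,d\lambda_i(Y))_i$ for some $Y\in\fX$. Follow the flow of $X$ for time $t$ and then the flow of $Y$ for time $t^2$. Every eigenvalue becomes $\lambda+\frac12t^2\Hess(X)+o(t^2)$, contradicting minimality. Thus $\delta(P)=0$ by Theorem~\ref{thm:main}, that is, $\Lambda(P)=\lambda_k(\p P)$.

If $P$ is bipartite, changing the sign on one color maps $\cH_c$ onto $C_c^\infty(M\setminus S)$, and hence $\cH$ onto $H^1_0(M)$. So $P$ is the nodal partition of a Dirichlet eigenfunction with eigenvalue $\lambda_k(M)$. The min-max principle gives $\lambda_k(M)\le\Lambda(P')$ for every $k$-partition $P'$. \qed

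\subsection{Proof of Theorem~\ref{thm:strong}}

If the theorem fails, there are partitions $P^j$ such that
\[
\sum_i|\Omega_i^j\setminus\Omega_i|\to0,\qquad\Lambda(P^j)<\lambda+t_j^2/j,\qquad t_j^2:=\sum_ic_i\|\psi_i^j-\psi_i\|_{L^2}^2.
\]
Note that $t_j>0$, since $t_j=0$ would give $\Lambda(P^j)=\lambda$.

A subsequence of $\psi_i^j$ converges weakly in $H^1_0(M)$ to some $\phi_i\ge0$. It has unit $L^2$ norm, satisfies $Q(\phi_i)\le0$, and vanishes almost everywhere outside $\Omega_i$. Since there are no cracks, its trace on $\Sigma$ vanishes. So $\phi_i=0$ quasi-everywhere outside $\Omega_i$, which gives $\phi_i\in H^1_0(\Omega_i)$ and then $\phi_i=\psi_i$. Hence $t_j\to0$.

Apply Lemma~\ref{lem:limit} to $v_i^j=a_i\psi_i^j$. The limit $w\in\cH$ has unit $L^2$ norm. It is $L^2$-orthogonal to $V$, because $\langle\psi_i^j-\psi_i,\psi_i\rangle=-\frac12\|\psi_i^j-\psi_i\|^2$.

Now fix $s\in\R^k$ and apply the lemma, along the same subsequence, to $v_i^j=a_i(1+s_it_j)\psi_i^j$. We still have $\sum_iQ(v_i^j)\le Ct_j^2/j$, so $Q(w+\sum s_iu_i)\le0$. Therefore $Q\le0$ on the $(k+1)$-dimensional space $\R w\oplus V$. This gives $\lambda_{k+1}(\p P)\le\lambda$, contrary to the hypothesis. \qed

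\section{Examples}\label{sec:ex}

\subsection{A Courant-sharp partition that is not a minimum}

We prove Theorem~\ref{thm:examples}(1). Give the disk $\{r<R\}$ the metric $dr^2+\phi(r)^2d\theta^2$, where $\phi$ is smooth and nondecreasing, $\phi(r)=r$ near $0$, and $\phi=1$ for $r\ge2$. Let $P$ be cut out by the rays $\theta=\pm\pi/3$ and $\theta=\pi$. Then $-\DP$ is equivalent to the Laplacian on functions antiperiodic in $\theta$. Its eigenvalues $\lambda_{\ell,j}$, with angular frequency $\ell\in\{\frac12,\frac32,\dots\}$ and radial index $j\ge1$, each occur twice. The partition $P$ is nodal, hence critical, with energy $\lambda=\lambda_{3/2,1}$.

For small $R$ the disk is flat, and $\lambda_{1/2,2}=(2\pi/R)^2>(j_{3/2,1}/R)^2=\lambda_{3/2,1}$. For large $R$, test functions on the cylindrical part give $\lambda_{1/2,2}<1$, whereas $\lambda_{3/2,1}\ge\frac94$. Fix $R$ with $\lambda_{1/2,2}=\lambda_{3/2,1}$. Only $\lambda_{1/2,1}$ lies below $\lambda$, so $\delta(P)=0$.

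Let $f>0$ and $\tilde f$ be the radial factors belonging to $\lambda_{3/2,1}$ and $\lambda_{1/2,2}$, with $\tilde f>0$ near $0$. The ratio $F=\tilde f/f$ is smooth on $(0,R]$. Near $0$ it is a ratio of Bessel functions, monotone and asymptotic to a positive multiple of $1/r$. For small $t>0$ there is thus a radius $r_t$, tending to $0$ with $t$, such that $tF>3$ for $r<r_t$ and $-1<tF<3$ for $r>r_t$. On $|\theta|<\pi$ consider the eigenfunction
\[
f\cos\tfrac{3\theta}2+t\tilde f\cos\tfrac\theta2=f\cos\tfrac\theta2\,(2\cos\theta-1+tF).
\]
It has three nodal domains, each with first eigenvalue $\lambda$, and they converge in measure to the three sectors as $t\to0$.

One of these domains contains the disk $\{r<r_t\}$ slit along $\theta=\pi$. Filling in the slit strictly lowers its eigenvalue. The resulting partition has energy $\lambda$ and is not an equipartition. By Corollary~\ref{cor:local}, it has arbitrarily small deformations with energy less than $\lambda$. \qed

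\subsection{Two isotopic local minima}

We prove Theorem~\ref{thm:examples}(2). Let $p_1,\dots,p_4$ be the vertices of a regular tetrahedron inscribed in the round sphere $(S^2,g_0)$. Let $P_\pm$ consist of the four spherical triangles with vertices among the points $\pm p_j$. The cells of $P_\pm$ are centered at the points $\mp p_j$. A quarter turn about an axis through the midpoints of two opposite edges takes $P_+$ to $P_-$.

Choose a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. For small $\epsilon_\pm$ set
\[
g=\Big(1+\sum_{j,\pm}\epsilon_\pm^{-2}\chi\big(d_{g_0}(\cdot,\pm p_j)/\epsilon_\pm\big)\Big)g_0.
\]
Reflection in any edge of $P_\pm$ is an isometry of $g$ and exchanges the two adjacent cells. So both partitions are nodal, and hence critical.

Fix one of the two partitions. Its form domain $\cH$ and the Dirichlet integral $\mathcal D(w)$ do not depend on $\epsilon_\pm$, by conformal invariance. We estimate the terms in $\int w^2\,dV_g$, with constants independent of $\epsilon_\pm$.
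\begin{itemize}
\item The bundle has no nonzero parallel section, so compactness gives $\int w^2dV_{g_0}\le C\mathcal D(w)$.
\item A section is antiperiodic on small circles about a vertex $p$. Hence $\int w^2d_{g_0}(\cdot,p)^{-2}dV_{g_0}\le C\mathcal D(w)$ over a fixed disk about $p$, and the bumps at the vertices contribute at most $C\mathcal D(w)$.
\item A bump of radius $\epsilon$ at the center of a cell contributes at most $C\epsilon^{-2}\mathcal D(w)$. If $w$ has mean zero on the disk of radius $\epsilon$ there, it contributes at most $C\mathcal D(w)$, by the Poincar\'e inequality.
\end{itemize}
The mean-zero conditions are four linear constraints, so the min-max principle gives the first two of the bounds
\[
\lambda_5(\p P_\pm)\ge c_0,\qquad\Lambda(P_\pm)\ge c_0\epsilon_\mp^2,\qquad\Lambda(P_\pm)\le\frac{C}{|\log\epsilon_\mp|}.
\]
The third comes from a logarithmic cutoff that equals $1$ on the bump at the center of a cell.

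Choose $\epsilon_+$ with $C/|\log\epsilon_+|<c_0$, and then $\epsilon_-$ with $C/|\log\epsilon_-|<c_0\epsilon_+^2/L$. Then $\Lambda(P_\pm)<\lambda_5(\p P_\pm)$, so Theorem~\ref{thm:strong} applies to both partitions, and $\Lambda(P_-)>L\Lambda(P_+)$. \qed

\begin{thebibliography}{99}

\bibitem{Alper} O. Alper, \emph{On the singular set of free interface in an optimal partition problem}, Comm. Pure Appl. Math. 73 (2020).

\bibitem{BCCKM} G. Berkolaiko, Y. Canzani, G. Cox, P. Kuchment and J.L. Marzuola, \emph{Stability of spectral partitions with corners}, arXiv:2411.02378.

\bibitem{BCCM2} G. Berkolaiko, Y. Canzani, G. Cox and J.L. Marzuola, \emph{Stability of spectral partitions and the Dirichlet-to-Neumann map}, Calc. Var. Partial Differential Equations 61 (2022), Paper 203.

\bibitem{BCCM3} G. Berkolaiko, Y. Canzani, G. Cox and J.L. Marzuola, \emph{Homology of spectral minimal partitions}, arXiv:2406.04225.

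\bibitem{BCHS} G. Berkolaiko, G. Cox, B. Helffer and M.P. Sundqvist, \emph{Computing nodal deficiency with a refined Dirichlet-to-Neumann map}, J. Geom. Anal. 32 (2022), Paper 246.

\bibitem{BKS} G. Berkolaiko, P. Kuchment and U. Smilansky, \emph{Critical partitions and nodal deficiency of billiard eigenfunctions}, Geom. Funct. Anal. 22 (2012), 1517--1540.

\bibitem{CL} L. Caffarelli and F.-H. Lin, \emph{Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries}, J. Amer. Math. Soc. 21 (2008).

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, \emph{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ. Math. J. 54 (2005), 779--815.

\bibitem{DMSV} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. 93 (2018).

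\bibitem{DP} G. De Philippis and A. Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, preprint.

\bibitem{HHOT} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, \emph{Nodal domains and spectral minimal partitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 101--138.

\bibitem{HP} A. Henrot and M. Pierre, \emph{Variation et optimisation de formes}, Springer, 2005.

\bibitem{Dir} \emph{Interior regularity for Dir-stationary multi-valued maps}, arXiv:2612.14962.

\bibitem{Menzel} C. Menzel, \emph{Stability of critical equipartitions of graphs}, arXiv:2602.17920.

\bibitem{Restrepo} D. Restrepo, \emph{On the regularity of stationary solutions to free boundary problems}, arXiv:2611.25345.

\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018); arXiv:1705.00331.

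\bibitem{Sundqvist} M. Sundqvist, \emph{The Y-partition is the optimal three-partition for the disc and the harmonic oscillator}, arXiv:2609.21964.

\bibitem{TT} H. Tavares and S. Terracini, \emph{Regularity of the nodal set of segregated critical configurations under a weak reflection law}, Calc. Var. Partial Differential Equations 45 (2012).

\bibitem{Villani} C. Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory 46 (2000).

\end{thebibliography}
\end{document}
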